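# The ultimate independence ratio and the gyrochromatic number: irrationality and undecidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ultimate independence ratio $I(G)$ is the limit of the independence ratios of the Cartesian powers of a finite graph $G$. We show that it can be irrational: every real number field is generated by some $I(G)$. We also show that it is undecidable whether $I(G)=1/\chi_f(G)$. Both results hold for the gyrochromatic number $\chi_g$ as well. We construct a graph with $1/I(G)<\chi_g(G)$, and a graph with no optimal coloring base in any compact abelian group. This settles three of the four problems of Candela, Catalá, Hancock, Kabela, Král', Lamaison and Vena. Finally, we characterize the numbers $1/\chi_g(G)$ up to rational affine maps. Some of them are transcendental.

## 1. Introduction

Let $G^{\Box n}$ be the $n$-th Cartesian power of a finite graph $G$. Hell, Yu and Zhou [10] introduced the *ultimate independence ratio*
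$$I(G)=\lim_{n\to\infty}\frac{\alpha(G^{\Box n})}{|V(G)|^n}.$$
Its reciprocal is denoted $\chi_F(G)$.

Let $X$ be a compact abelian group with Haar probability measure $\mu$. A Borel set $A\subseteq X$ is a *base* for $G$ if there is a map $f:V(G)\to X$ such that $A+f(u)$ and $A+f(v)$ are disjoint for every edge $uv$. Let $\sigma(G)$ be the supremum of the measures of bases in the circle group. The *gyrochromatic number* of Candela et al. [3] is $\chi_g(G)=1/\sigma(G)$.

### Previous results

Hahn, Hell and Poljak [9] proved $\chi_f\le\chi_F\le\chi$. Zhu [16] showed that both inequalities can be strict simultaneously, and improved the upper bound using abelian Cayley graphs. Candela et al. [3] proved that $\sigma(G)$ is also the supremum over all finite abelian groups, and obtained
$$\chi_f\le\chi_F\le\chi_g\le\chi_c\le\chi .$$
They found a graph with no optimal base in the circle, although it has one in the 2-torus. Recent work on $I(G)$ gives bounds for odd wheels [4] and Kneser graphs [5]. To my knowledge, no irrational value and no undecidability result was known for either parameter.

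Four problems are posed in [3].

1. Is there a connected graph with $\chi_F<\chi_g$?
2. Is $\chi_g$ bounded by a function of $\chi_f$?
3. Can $\chi_g$ be irrational?
4. Does every graph have a base of measure $\sigma(G)$ in some torus?

### New results

**Theorem 1.** For every real algebraic irrational $\theta$, there are a connected graph $G$ and rationals $a$ and $b\ne0$ such that $I(G)=\sigma(G)=a+b\theta$.

**Theorem 2.** No algorithm distinguishes the graphs with $\chi_f=\chi_F=\chi_g$ from those with $\chi_f<\chi_F$. In particular, given $G$ and a rational $a$, it is undecidable whether $I(G)=a$, and whether $\chi_g(G)=a$.

**Theorem 3.** There is a connected graph with $\chi_F(G)<\chi_g(G)$.

**Theorem 4.** There is a connected graph $G$ with no base of measure $\sigma(G)$ in any compact abelian group.

A *potential* is a function $\Phi:\mathcal A^W\to\mathbb Z$, where $\mathcal A$ is a finite set and $W\subset\mathbb Z^d$ is a finite box containing $0$. Its *ground energy* $e(\Phi)$ is the minimum of $\mathbb E\,\Phi(\eta|_W)$ over stationary random configurations $\eta:\mathbb Z^d\to\mathcal A$.

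**Theorem 5.** Up to invertible rational affine maps, the numbers $\sigma(G)$ are exactly the ground energies of potentials. Some gyrochromatic numbers are transcendental.

These theorems settle Problems 1, 3 and 4. Problem 2 is not resolved here.

### Method

An independent set in $G^{\Box n}$ carries no labels and need not treat its coordinates alike. In Sections 2 and 3 we build graphs whose large independent sets nevertheless encode labellings that obey prescribed local rules, with any prescribed penalty for violations.

There is a second obstacle to Theorem 1. Since graphs are undirected, each coordinate may run through an encoded tiling forwards or backwards. As a result, the natural estimate for the effect of violations of density $\beta$ on frequencies is of order $\sqrt\beta$, which no fixed penalty dominates. In Section 5 we obtain a linear estimate by using a cost function that is flat at $\theta$ and summing over scales.

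## 2. A rigid family of blocks

Fix a set $Q$ of $r$ *types*. Put
$$M=2r+4,\qquad L=rM^2,\qquad N=2L+1+M.$$
Choose $rM/2$ distinct *generators* of the form $100^iL$ with $i\ge1$, and give $M/2$ of them to each type. Let $\Gamma_q$ consist of the generators of type $q$ and their negatives, and let $g_q$ be one generator of type $q$. Choose a prime $m$ larger than 100 times the largest generator. In this section we work in $\mathbb Z_m$. We have:

> **(S)** A signed sum of at most six generators lies in $[-10L,10L]$ only if its terms cancel formally.

Let $J=[-L,L]$ and $P_q=J\cup\Gamma_q$, so $|P_q|=N$ and $P_q=-P_q$. A *block* is a set $w+P_q$. It has *center* $w$, *type* $q$, *core* $w+J$, and *marks* $w+\Gamma_q$. Two distinct points of a block at distance at most $2L$ both lie in its core. A block therefore determines its center and type.

Every element of $P_q-P_{q'}$ has one of three forms:

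- an element of $[-2L,2L]$;
- an element of $\gamma+J$, with $\gamma\in\Gamma_q\cup\Gamma_{q'}$;
- exactly $\gamma-\gamma'$, with $\gamma\in\Gamma_q$, $\gamma'\in\Gamma_{q'}$ and $\gamma\ne\gamma'$.

Call the formal sum $0$, $\gamma$ or $\gamma-\gamma'$ its *large part*. By (S), this depends only on the element.

**Lemma 6.**

(a) A block containing three marks of another block equals that block.

(b) If $S-S\subseteq\bigcup_q(P_q-P_q)$, then $|S|\le N$, with equality only if $S$ is a block.

(c) Let $R\subseteq Q^2$ be symmetric, and let $\Xi$ be $\{0\}$ or $\{-1,0\}$. If
$$(w+P_q)-(w'+P_{q'})\subseteq\Xi+\bigcup_{(p,p')\in R}(P_p-P_{p'}),$$
then $w-w'\in\Xi$ and $(q,q')\in R$.

*Proof.* (a) Common points of $P_q$ and $w+P_{q'}$ correspond to representations $w=x-y$ with $x\in P_q$ and $y\in P_{q'}$. If $w$ has nonzero large part, the list above gives at most two representations. If its large part is zero and $x$ is a mark, then $x=y$. Hence $w=0$ and $q=q'$.

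(b) By (S), large parts add under $(x-y)+(y-z)=x-z$ for $x,y,z\in S$. Partition $S$ into clusters, putting two points together when their difference has large part zero. If all clusters are singletons, then $|S|\le1+rM+rM^2<N$, by counting possible large parts. If there is only one cluster, then $|S|\le2L+1<N$.

Otherwise, let $S_0$ be a cluster with at least two points, and let $S_1,S_2,\dots$ be the others. Differences of the third form are determined by their large part. Thus $S_i-S_0\subseteq\gamma_i+J$ for distinct signed generators $\gamma_i$. In particular, $|S_0|+|S_1|\le2L+2<N$, so we may assume that there are at least two other clusters.

For distinct $i,j\ge1$, the elements of $S_i-S_j$ have large part $\gamma_i-\gamma_j$. Hence $\gamma_i$ and $\gamma_j$ have the same type $q$, and $S_i-S_j=\{\gamma_i-\gamma_j\}$. It follows that $S_i=\{w+\gamma_i\}$ for a common $w$, and that $S_0\subseteq w+J$. So $S\subseteq w+P_q$.

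(c) The left side contains $w-w'+[-2L,2L]$. Every maximal interval of the right side other than $\Xi+[-2L,2L]$ has at most $2L+2$ elements. Hence $w-w'\in\Xi$. The element $w-w'+g_q+g_{q'}$ can then arise on the right only from a pair with $\{p,p'\}=\{q,q'\}$. ∎

**Lemma 7.** If every row and every column of $B\subseteq\mathbb Z_m^2$ is a block, then all these blocks have the same type.

*Proof.* Write $B_x$ for row $x$, $B^y$ for column $y$, and $J_y$ for the core of $B^y$. A *square* is a set $U\times R\subseteq B$ with $|U|=|R|=N$. Its rows and columns contain no other entries of $B$.

*Step 1. If $B_x=B_{x'}=R$ and $0<|x-x'|\le2L$, then $R$ is the column set of a square.*

All the intervals $J_y$ with $y\in R$ contain $x$. Suppose they are not all equal. Then each contains one of the two points adjacent to their common intersection. One of these two points, say $x''$, lies in $J_y$ for three marks $y$ of $R$. By Lemma 6(a), $B_{x''}=R$. So, for every $y\in R$, the point $x''$ lies in $B^y$ and is adjacent to a point of $J_y$. It therefore lies in every $J_y$, a contradiction.

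Thus the columns indexed by $R$ have the same center. Since $M>2r$, three marks of $R$ index the same block $U$. By Lemma 6(a), every row indexed by $U$ equals $R$. Hence $U\times R$ is a square.

*Step 2. An entry lies in the core of its column if and only if it lies in the core of its row.*

Call a column *free* if it belongs to no square. Distinct squares have disjoint column sets and $N\nmid m$, so there is a free column $y$. By Step 1, the $2L+1$ blocks $B_x$ with $x\in J_y$ are distinct. At most $r(M+2)$ blocks contain $y$ without containing both $y-1$ and $y+1$. So at least two of these rows contain both $y-1$ and $y+1$.

It follows that the columns $y\pm1$ are free, and that $J_{y-1},J_y,J_{y+1}$ have a common point. By induction, these conclusions hold for every $y$.

Suppose $x\in J_y$ and $y$ is a mark of $B_x$. Then $x\notin J_{y\pm1}$. The three intervals have equal length and a common point, which by symmetry we may assume precedes $x$. Then $J_{y-1}$ and $J_{y+1}$ both contain the point just before the start of $J_y$. The row at that point contains $y-1$ and $y+1$ but not $y$, which is impossible for a block.

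So every column-core entry is a row-core entry. There are $m(2L+1)$ entries of each kind, which proves Step 2.

*Step 3.* Let $w(x)$ be the center of $B_x$. Step 2 says that $w^{-1}(y+J)=J_y$. Comparing sizes for consecutive $y$ shows that $z\mapsto|w^{-1}(z)|$ has period $2L+1$. As $m$ is prime, this function is constant, so $w$ is a bijection.

Thus $w$ permutes the intervals of size $2L+1$. Two points are adjacent exactly when they lie together in $2L$ such intervals. Hence $w(x)=\pm x+w_0$. Reindexing rows by $w$ preserves blocks and their types, so we may assume that row $x$ has center $x$ and column $y$ has center $y$.

If row $x$ has type $q$, then $(x,x+g_q)\in B$, so column $x+g_q$ has type $q$. Likewise row $x+2g_q$ has type $q$. Since $2g_q$ generates $\mathbb Z_m$, all rows and columns have type $q$. ∎

## 3. Encoding local rules in a graph

A *system* consists of finite sets $D$ and $Q$, a cost function $c:Q\to\mathbb Z_{\ge0}$, and symmetric relations $R_{uv}=R_{vu}\subseteq Q^2$ for $u,v\in D$, where $R_{uu}$ is equality. A tuple $(q_u)_{u\in D}$ is *legal* if $(q_u,q_v)\in R_{uv}$ for all $u,v$. A map $D^n\to Q$ is *legal* if its restriction to every axis-parallel line is legal.

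**Theorem 8.** From a system and an integer $\kappa\ge1$, one can compute a connected graph $G$ and rationals $a,b>0$ with the following properties. Define $E_I$ and $E_\sigma$ by
$$I(G)=a-bE_I,\qquad\sigma(G)=a-bE_\sigma .$$
Then $0\le E_I\le E_\sigma$, and:

**(a)** If $c\equiv0$ and a legal tuple exists, then $\chi_f(G)=1/a$.

**(b)** If for every $n$ there is a legal map $D^n\to Q$ of mean cost at most $\gamma$, then $E_I\le\gamma$.

**(c)** Suppose $D\subset\mathbb Z^d$, and $F:\mathbb Z^d\to Q$ makes every tuple $(F(z+u))_{u\in D}$ legal. If the mean cost of $F$ on $[1,n]^d$ tends to $\gamma$, then $E_\sigma\le\gamma$.

**(d)** For every $n$, there are a random map $F:D^n\to Q$ and numbers $\pi(x)\ge0$ such that
$$\mathbb E\,c(F(x))+\kappa\pi(x)\le E_I\qquad(x\in D^n).$$
Moreover, if $x$ and $x'$ differ only in coordinate $j$, then
$$\mathbb P\big((F(x),F(x'))\notin R_{x_jx'_j}\big)\le\pi(x)+\pi(x').$$

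**(e)** If $G$ has a base of measure $a-bE$ in a compact abelian group $X$, then there are a measurable $F:X\to Q$ and elements $t_u\in X$ such that
$$\int c(F)\,d\mu+\kappa\nu\le E,\qquad\text{where }\ \nu=\mu\{\omega:(F(\omega+t_u))_{u\in D}\text{ is illegal}\}.$$

### The graph

Use the blocks of Section 2 for the set $Q$. Put
$$c_*=\max c,\qquad k=(4m+1)(c_*+\kappa|D|),\qquad K=4mk,\qquad Z=\mathbb Z_{mK}.$$
Define
$$C_q=\{iK+y:i\in P_q,\ 0\le y<K\}\setminus\{g_qK+y:K-c(q)\le y<K\}\subseteq Z.$$
Thus $|C_q|=NK-c(q)$.

The graph $G$ has vertex set $D\times Z$. Two vertices $(u,s)$ and $(v,s')$ are **non-adjacent** exactly when
$$s-s'\in C_q-C_{q'}\quad\text{for some }(q,q')\in R_{uv}.$$
All these differences have absolute value less than $|Z|/10$. Hence any two vertices have a common neighbor, and $G$ is connected. Set $a=N/m$ and $b=1/(mK)$.

Call $S\subseteq Z$ *admissible* if $\{u\}\times S$ is independent; this does not depend on $u$. Its *deficiency* is $\operatorname{def}S=NK-|S|$. It is *good* if $\operatorname{def}S<k$, and *bad* otherwise. Its *slices* are
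$$S^y=\{i\in\mathbb Z_m:iK+y\in S\},\qquad 0\le y<K.$$
A slice is *full* if it has $N$ elements.

**Lemma 9.** Every slice of an admissible set $S$ has at most $N$ elements. The full slices are blocks of a single type $\operatorname{tp}S$. (If no slice is full, let $\operatorname{tp}S$ be a fixed default type.) Moreover:

(a) $\operatorname{def}S\ge c(\operatorname{tp}S)+(k-c_*)\mathbf 1_{S\text{ bad}}$.

(b) If $S,S'$ are good and $(\{u\}\times S)\cup(\{v\}\times S')$ is independent, then $(\operatorname{tp}S,\operatorname{tp}S')\in R_{uv}$.

(c) Suppose all rows and columns of $B\subseteq Z^2$ are admissible. Let $p_1,p_2$ be the fractions of bad rows and bad columns. Then a uniformly random row and an independent uniformly random column have different types with probability at most $2m(p_1+p_2)$.

*Proof.* We have $C_q-C_{q'}\subseteq K(P_q-P_{q'})+(-K,K)$. So if $S-S'\subseteq\bigcup_R(C_q-C_{q'})$ and $y\ge y'$, then
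$$S^y-S'^{\,y'}\subseteq\Xi+\bigcup_R(P_q-P_{q'}),\tag{1}$$
where $\Xi=\{0\}$ if $y=y'$, and $\Xi=\{-1,0\}$ otherwise. Taking $S'=S$, the opening assertions follow from Lemma 6(b) and (c). In particular, at most $\operatorname{def}S$ slices are not full.

(a) It suffices to prove $\operatorname{def}S\ge c(q)$, where $q=\operatorname{tp}S$. This is clear if no slice is full. For each full slice $S^y$, with center $w_y$, put $z_y=w_yK+y$. By (1) and Lemma 6(c), all differences $z_y-z_{y'}$ lie in $(-K,K)$.

The set $S$ contains $z_y+g_qK$ and $z_{y'}-g_qK$. By (S), their difference can arise in $\bigcup_p(C_p-C_p)$ only by subtracting an element of the interval of $C_q$ at $-g_qK$ from an element of the shortened interval at $g_qK$. Hence $z_y-z_{y'}\le K-1-c(q)$ for every ordered pair of full slices. The $z_y$ are distinct, so at most $K-c(q)$ slices are full.

(b) Since $2k<K$, there is a $y$ for which $S^y$ and $S'^{\,y}$ are both full. Apply (1) and Lemma 6(c).

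(c) We may assume $m(p_1+p_2)<1/2$. Group the rows, and the columns, into residue classes modulo $K$. Call a class *clean* if its $m$ members are all good.

A row class and a column class determine an $m\times m$ submatrix whose rows and columns are slices. Call it *full* if it has $mN$ entries. This holds if and only if all its rows are full, and if and only if all its columns are full. In that case Lemma 7 shows that all members of both classes have the same type.

A clean class belongs to fewer than $mk=K/4$ submatrices that are not full. So any two clean row classes form full submatrices with a common column class, and thus have the same type. The same holds for columns. More than half of the classes on each side are clean, so some clean row class and clean column class form a full submatrix. Hence all clean classes have the same type. The fractions of rows and columns outside clean classes are at most $mp_1$ and $mp_2$. ∎

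### Proof of Theorem 8

An admissible set has at most $NK$ elements, so $\sigma(G)\le I(G)\le1/\chi_f(G)\le a$. This gives $0\le E_I\le E_\sigma$.

**(a)** If $(q_u)$ is legal, the independent sets $\bigcup_u\{u\}\times(C_{q_u}+s)$, for $s\in Z$, cover every vertex with frequency $a$.

**(b)** Identify $V(G^{\Box n})$ with $D^n\times Z^n$. If $F$ is legal, the set $\{(x,s):\sum_js_j\in C_{F(x)}\}$ is independent. Its density is $a$ minus $b$ times the mean cost of $F$.

**(c)** Take $n_0$ larger than the $\ell_\infty$-diameter of $D$. In $\mathbb Z_{n+n_0}^d\times Z$, let
$$A=\{(z,y):z\in[1,n]^d,\ y\in C_{F(z)}\},\qquad f(u,s)=(u,s).$$
If $A+(u,s)$ meets $A+(v,s')$, then $s-s'\in C_{F(w+u)}-C_{F(w+v)}$ for some $w\in\mathbb Z^d$. So these vertices are non-adjacent, and $A$ is a base. Its density tends to $a-b\gamma$.

**(d)** We have $I(G)=I(G^{\Box n})\le1/\chi_f(G^{\Box n})$. So there is a random independent set $A$ in $G^{\Box n}$ containing each vertex with probability at least $I(G)$. Independently choose a uniform $s\in Z^n$. Put
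$$S_j(x)=\{y\in Z:(x,s^{j\to y})\in A\},$$
where $s^{j\to y}$ is $s$ with its $j$-th entry replaced by $y$. These sets are admissible, and $\mathbb E\operatorname{def}S_j(x)\le NK-mK\,I(G)=E_I$.

Define
$$F(x)=\operatorname{tp}S_1(x),\qquad p(x)=\max_j\mathbb P(S_j(x)\text{ is bad}),\qquad\pi(x)=(4m+1)p(x).$$
Applying Lemma 9(c) to the variables $s_1$ and $s_j$ gives
$$\mathbb P(\operatorname{tp}S_j(x)\ne F(x))\le4mp(x).$$
Together with Lemma 9(b), this proves the second inequality of (d). For the first, take $j$ attaining $p(x)$ and use Lemma 9(a):
$$E_I\ge\mathbb E\,c(F(x))+(k-c_*-4mc_*)p(x)\ge\mathbb E\,c(F(x))+\kappa\pi(x).$$

**(e)** Let $A$ be the base and $f$ its map. For each $\omega\in X$, the set $\{v\in V(G):\omega+f(v)\in A\}$ is independent. Indeed, if it contains $v$ and $v'$, then $\omega+f(v)+f(v')$ lies in both $A+f(v)$ and $A+f(v')$.

Put $S_u(\omega)=\{s:\omega+f(u,s)\in A\}$. Its mean deficiency is $E$. Let $p=\max_u\mu\{S_u\text{ is bad}\}$, attained at $u_0$. Define
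$$F_{u,s}(\omega)=\operatorname{tp}S_u(\omega-f(u,s)).$$

Consider the matrix $\{(s,s'):\omega+f(u,s)+f(v,s')\in A\}$. The types of row $s$ and column $s'$ are the values of $F_{v,s'}$ and $F_{u,s}$ at the point $\omega+f(u,s)+f(v,s')$. Integrating Lemma 9(c) over $\omega$ shows that the average of $\mu\{F_{u,s}\ne F_{v,s'}\}$ over $s,s'$ is at most $4mp$. So we can choose $(s_u)_{u\in D}$ such that, with $F=F_{u_0,s_{u_0}}$,
$$\sum_u\mu\{F_{u,s_u}\ne F\}\le4m|D|p.$$

Put $t_u=f(u,s_u)$. Then $F_{u,s_u}(\omega+t_u)=\operatorname{tp}S_u(\omega)$, so Lemma 9(b) gives $\nu\le(4m+1)|D|p$. Finally, Lemma 9(a) for $S_{u_0}$ gives
$$E\ge\int c(F)\,d\mu+(k-c_*)p\ge\int c(F)\,d\mu+\kappa\nu.\qquad∎$$

## 4. Tilings and undecidability

A *Wang system* in dimension $d$ is a finite set $T$ of tiles with relations $H_1,\dots,H_d\subseteq T^2$. A *tiling* is a map $\xi:\mathbb Z^d\to T$ with $(\xi(z),\xi(z+e_i))\in H_i$ for all $z$ and $i$.

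We turn a Wang system with a cost on tiles into a system as follows. Let
$$D=\{0,\pm e_1,\dots,\pm e_d\},\qquad Q=T\times\mathbb Z_3^d.$$
Call the second component of a type its *position*. Functions of tiles, including the cost, are also regarded as functions of types. The relations are:

- $R_{0,e_i}=R_{0,-e_i}$ is the symmetric closure of $\{((\tau,p),(\tau',p+e_i)):(\tau,\tau')\in H_i,\ p\in\mathbb Z_3^d\}$;
- $R_{e_i,-e_i}$ consists of the pairs with different positions;
- $R_{uv}=Q^2$ for all other distinct $u,v$.

For a tiling $\xi$, the map $F(z)=(\xi(z),z\bmod3)$ satisfies the legality hypothesis of Theorem 8(c).

Call $(q_{-1},q_0,q_1)$ a *legal $i$-triple* if it satisfies the three relations among $-e_i,0,e_i$. Its positions are then $p-\varepsilon e_i,\ p,\ p+\varepsilon e_i$ for a unique *sign* $\varepsilon\in\{\pm1\}$. Its tiles satisfy
$$(\tau_{-\varepsilon},\tau_0)\in H_i,\qquad(\tau_0,\tau_\varepsilon)\in H_i.\tag{2}$$

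**Lemma 10.** Suppose the rows of a $3\times3$ array are legal $i$-triples and its columns are legal $i'$-triples, where possibly $i=i'$. Then the three rows have the same sign.

*Proof.* Index the rows and columns by $\mathbb Z_3$. The $i$-th position coordinate is affine along every row and every column. So its slope along a row, which is the sign of that row, is an affine function of the row index. An affine function on $\mathbb Z_3$ with no zero is constant. ∎

Let $\Omega_n=\{-1,0,1\}^{[d]\times[n]}$. We embed it in $D^{dn}$ by sending the entry $x_{ij}$ to $x_{ij}e_i$. The coordinates $(i,1),\dots,(i,n)$ form *axis $i$*.

**Proof of Theorem 2.** By Berger's theorem [2], it is undecidable whether a two-dimensional Wang system has a tiling. We may assume that the associated system has a legal tuple, since this is decidable and is necessary for a tiling. Apply Theorem 8 with $c\equiv0$ and $\kappa=1$. Then $\chi_f(G)=1/a$.

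If a tiling exists, Theorem 8(c) gives $E_\sigma=0$. Hence $\chi_f=\chi_F=\chi_g$.

Conversely, suppose $\chi_f=\chi_F$, so $E_I=0$. Theorem 8(d) gives a legal map $F:D^{2n}\to Q$ for every $n$. Restrict it to $\Omega_n$. By Lemma 10, all lines in direction $(i,j)$ have the same sign $\varepsilon_{ij}$.

For $z\in[0,n]^2$, let $x(z)_{ij}$ equal $\varepsilon_{ij}$ if $j\le z_i$, and $0$ otherwise. By (2), the tiles of $F(x(z))$ correctly tile $[0,n]^2$. By compactness, the plane can be tiled. ∎

## 5. Algebraic values

After a rational affine change, we may assume that $\theta\in(0,1)$ and that $\theta$ is the only root in $[0,1]$ of its minimal polynomial
$$\mathfrak m(X)=\sum_{j=0}^{\ell}a_jX^j\in\mathbb Z[X].$$
Put $d=4\ell$. Implied constants in this section depend only on $\theta$.

### A flat polynomial

Let $p$ be the unique polynomial of degree less than $d$ such that $p(X)\equiv\theta'\pmod{(X-\theta')^4}$ for every complex root $\theta'$ of $\mathfrak m$. By uniqueness it is Galois invariant, so $p\in\mathbb Q[X]$.

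Let $\Pi\in\mathbb Q[X_1,\dots,X_d]$ be the unique symmetric polynomial that is affine in each variable and satisfies $\Pi(X,\dots,X)=p(X)$. It is obtained by replacing $X^j$ with the average of the squarefree monomials of degree $j$.

By uniqueness, the same operation applied to $p(\theta+Y)$ gives $\Pi(\theta+Y_1,\dots,\theta+Y_d)$. This polynomial therefore has constant term $\theta$ and no terms of degree 1, 2 or 3. For $y$ in a bounded set, and $\delta=\max_i|y_i-\theta|$, we get
$$\Pi(y)=\theta+O(\delta^4),\qquad\|\nabla\Pi(y)\|=O(\delta^3).\tag{3}$$

### The tiles

As in Kari's tilings [11], we represent a real number by a balanced sequence. Let
$$\phi(n)=\lfloor\theta(n+1)/2\rfloor-\lfloor\theta(n-1)/2\rfloor\in\{0,1\}.$$
Then $\phi(n)-\theta=h(n+1)-h(n-1)$ for the bounded function $h(n)=\lfloor\theta n/2\rfloor-\theta n/2$. Put $\phi_i(z)=\phi(z_i)$ for $z\in\mathbb Z^d$, and $\boldsymbol\phi=(\phi_1,\dots,\phi_d)$.

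Let $\mathcal U$ consist of the polynomials $X_i-X_1$ and the polynomial $\sum_ja_jX_1\cdots X_j$. Each $U\in\mathcal U$ is affine in each variable and vanishes at $(\theta,\dots,\theta)$. Hence $U=\sum_i(X_i-\theta)U_i$, where $U_i$ does not involve $X_i$. It follows that
$$U(\boldsymbol\phi(z))=\sum_i\big(v_{U,i}(z+e_i)-v_{U,i}(z-e_i)\big)\tag{4}$$
for the bounded real functions $v_{U,i}(z)=h(z_i)U_i(\boldsymbol\phi(z))$.

Regard $v_{U,i}(z)$ as a flow from $z-e_i$ to $z+e_i$. Equation (4) prescribes an integer net outflow at every vertex. By the integrality theorem for flows and compactness, we can round each value up or down while preserving (4). So we may take the $v_{U,i}$ to be bounded and integer-valued.

The tile at $z$ records $\boldsymbol\phi(z)$ and, for all $U$ and $i$, the values of $v_{U,i}$ at $z-e_i$, $z$ and $z+e_i$. Denote these three entries by $v^-_{U,i}$, $v_{U,i}$ and $v^+_{U,i}$. Let $T$ be the finite set of tiles that occur. Let $H_i$ be the set of pairs that occur at some $z$ and $z+e_i$. Then:

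- **(T1)** Every tile satisfies $U(\boldsymbol\phi)=\sum_i(v^+_{U,i}-v^-_{U,i})$.
- **(T2)** If $(\tau,\tau')\in H_i$, then $v_{U,i}(\tau')=v^+_{U,i}(\tau)$ and $v_{U,i}(\tau)=v^-_{U,i}(\tau')$.
- **(T3)** If $(\tau,\tau')\in H_i$ and $i'\ne i$, then $\phi_{i'}(\tau)=\phi_{i'}(\tau')$.

Choose integers $\lambda>0$ and $\lambda'$ such that the cost $c=\lambda\Pi(\boldsymbol\phi)+\lambda'$ takes nonnegative integer values. The tiling just constructed has limiting mean cost $\lambda\theta+\lambda'$, since $\phi$ has mean $\theta$ and $\Pi$ is affine in each variable.

### Stability

Consider any map $F:\Omega_n\to Q$. Through $F$, regard the entries of tiles as functions on $\Omega_n$. Expectations and norms refer to the uniform measure. Let $\beta_{ij}$ be the fraction of lines in direction $(i,j)$ that are not legal $i$-triples. Let $\beta=\beta(F)$ be the average of all the $\beta_{ij}$.

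**Lemma 11.** There is a constant $C_0$ such that $|\mathbb E\phi_i-\theta|\le C_0(n^{-1/2}+n\beta)$ for every $i$.

*Proof.* Fix $i$. Let $\varepsilon_j(x)$ be the sign of the line through $x$ in direction $(i,j)$, or $0$ if that line is illegal. Put
$$Y(x)=\frac1n\sum_j\varepsilon_j(x)x_{ij}.$$
For $j\ne j'$, consider the $3\times3$ faces in directions $(i,j)$ and $(i,j')$. All but a fraction $3\beta_{ij}+3\beta_{ij'}$ of them have six legal lines. On those faces both signs are constant by Lemma 10, so $\varepsilon_jx_{ij}\varepsilon_{j'}x_{ij'}$ has mean zero. Therefore
$$\mathbb EY^2\le1/n+6d\beta.\tag{5}$$

Write $v=v_{U,i}$. By (2) and (T2), the sum of $\varepsilon_jx_{ij}v$ over a legal line in direction $(i,j)$ equals the value of $v^+-v^-$ at its midpoint. Hence
$$\begin{aligned}\mathbb E[Yv]&=\mathbb E\Big[(v^+-v^-)\,\frac1n\sum_j\mathbf 1_{x_{ij}=0}\Big]+O(\beta)\\&=\tfrac13\mathbb E[v^+-v^-]+O(n^{-1/2}+\beta).\end{aligned}$$
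Bound the left side by (5) and Cauchy–Schwarz, sum over $i$, and use (T1). This gives
$$\mathbb E\,U(\boldsymbol\phi)=O(n^{-1/2}+\sqrt\beta)\qquad(U\in\mathcal U).$$

Let $g_i$ be the average of $\phi_i$ over all coordinates outside axis $i$. Average these coordinates one at a time. Averaging contracts $L^1$, so (T3) gives
$$\|g_i-\phi_i\|_1\le\sum_{i'\ne i}\sum_j\beta_{i'j}\le dn\beta.\tag{6}$$
The $g_i$ are independent, and $\sqrt\beta\le n^{-1}+n\beta$. It follows that
$$U(\mathbb E\phi_1,\dots,\mathbb E\phi_d)=O(n^{-1/2}+n\beta).$$
So $\mathbb E\phi_i-\mathbb E\phi_1$ and $\mathfrak m(\mathbb E\phi_1)$ obey the same bound. Finally, $|y-\theta|=O(|\mathfrak m(y)|)$ on $[0,1]$, because $\theta$ is a simple root and the only root there. ∎

The next proposition turns this weak estimate into a linear one that is uniform in $n$.

**Proposition 12.** There is a constant $C$ such that, whenever $n\ge2$ is a power of two,
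$$|\mathbb E\,\Pi(\boldsymbol\phi)-\theta|\le C(\beta+n^{-2}).$$

*Proof.* Permute the coordinates within each axis so that $\beta_{i1}\le\beta_{i2}\le\cdots$.

For $s\in\{1,2,4,\dots,n\}$, an *$s$-cell* is a copy of $\Omega_s$ obtained by fixing all coordinates $(i,j)$ with $j>s$. Let $\mathbb E_s$ denote averaging over $s$-cells. By the ordering, the mean over $s$-cells of their fraction of illegal lines is at most $\beta$.

Put $\Lambda_s=[\theta-C_0s^{-1/2},\theta+C_0s^{-1/2}]$. Lemma 11, applied to each cell, gives
$$\mathbb E\operatorname{dist}(\mathbb E_s\phi_i,\Lambda_s)\le C_0s\beta.\tag{7}$$

For $s\ge2$, let $g_{i,s}$ be the average of $\phi_i$ over the coordinates $(i',j)$ with $i'\ne i$ and $j\le s$. As in (6), $\|g_{i,s}-\phi_i\|_1\le ds\beta$. Define
$$\psi_{i,s}=g_{i,s}-\mathbb E_{s/2}g_{i,s}+\operatorname{proj}_{\Lambda_{s/2}}\big(\mathbb E_{s/2}g_{i,s}\big),$$
where $\operatorname{proj}$ denotes the nearest point of the interval. These functions are uniformly bounded and have three properties.

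1. On each $s$-cell, $\psi_{i,s}$ depends only on the coordinates of axis $i$.
2. $\mathbb E_{s/2}\psi_{i,s}\in\Lambda_{s/2}$ everywhere.
3. $\|\psi_{i,s}-\phi_i\|_1=O(s\beta)$.

The first two hold by construction. The third follows from (7) at scale $s/2$ and the bound on $\|g_{i,s}-\phi_i\|_1$.

Write $\boldsymbol\psi_s=(\psi_{1,s},\dots,\psi_{d,s})$ and $A_s=\mathbb E\,\Pi(\boldsymbol\psi_s)$. Let $2\le s\le n/2$. On each $s$-cell, the components of $\boldsymbol\psi_s$ are independent by property 1, and so are the components of $\boldsymbol\psi_{2s}$. Since $\Pi$ is affine in each variable,
$$A_s=\mathbb E\,\Pi(\mathbb E_s\boldsymbol\psi_s),\qquad A_{2s}=\mathbb E\,\Pi(\mathbb E_s\boldsymbol\psi_{2s}).$$

By property 2, both arguments lie in $\Lambda_{s/2}^d$. On that cube, $\|\nabla\Pi\|=O(s^{-3/2})$ by (3). Property 3 now gives
$$|A_s-A_{2s}|=O(s^{-3/2}\cdot s\beta)=O(s^{-1/2}\beta).$$
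Summing over powers of two yields $|A_2-A_n|=O(\beta)$.

By property 3, $A_2=\mathbb E\,\Pi(\boldsymbol\phi)+O(\beta)$. By properties 1 and 2 and by (3), $A_n=\Pi(\mathbb E\boldsymbol\psi_n)=\theta+O(n^{-2})$. ∎

**Proof of Theorem 1.** Apply Theorem 8 with $\kappa\ge6\lambda C$. Part (c) gives $E_\sigma\le\lambda\theta+\lambda'$.

Take the random map $F$ on $D^{dn}$ from part (d), and restrict it to $\Omega_n$. Let $\bar\pi$ be the mean of $\pi$ on $\Omega_n$. A three-point line is illegal with probability at most twice the sum of $\pi$ on it. So the expected value of $\beta(F)$ is at most $6\bar\pi$.

Average the first inequality of (d) over $\Omega_n$ and apply Proposition 12:
$$E_I\ge\lambda\theta+\lambda'-\lambda C(6\bar\pi+n^{-2})+\kappa\bar\pi\ge\lambda\theta+\lambda'-\lambda Cn^{-2}.$$
Let $n\to\infty$ through powers of two. Since $E_I\le E_\sigma$, we obtain
$$I(G)=\sigma(G)=a-b(\lambda\theta+\lambda').\qquad∎$$

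## 6. Separating the two parameters

The example combines two familiar ideas. The first is multiplication in a nonabelian group, as used for normal Cayley graphs in [12]. The second is that correlation matrices need not be averages of rank-one correlation matrices; see [8].

**Proof of Theorem 3.** Let $D$ be the group of 24 unit quaternions
$$\pm1,\quad\pm i,\quad\pm j,\quad\pm k,\quad\tfrac12(\pm1\pm i\pm j\pm k).$$
Write $\langle h,u\rangle=\operatorname{Re}(\bar hu)$ for the Euclidean inner product. Take $Q=\{0,\pm\frac12,\pm1\}$ and
$$R_{uv}=\{(\langle h,u\rangle,\langle h,v\rangle):h\in D\}.$$
These relations are symmetric, since the isometry $h\mapsto u\bar hv$ preserves $D$ and exchanges $u$ and $v$. Let $c(1)=0$, and let all other costs be $1$. Apply Theorem 8 with $\kappa=1$.

Call a tuple *linear* if it equals $(\langle h,u\rangle)_{u\in D}$ for some $h\in D$. A linear tuple is legal, has exactly one entry $1$, and has squared norm $6$. A legal tuple with $q_u=1$ is linear, with $h=u$.

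The map $x\mapsto\operatorname{Re}(x_1\cdots x_n)$ restricts to a linear tuple on every line, because $\operatorname{Re}(gug')=\operatorname{Re}(g'gu)$. Its mean cost is $23/24$. Hence $E_I\le23/24$.

Let $W\subset\mathbb C^D$ be the space of functions $u\mapsto\sum_{l=1}^4h_lu_l$ with $h\in\mathbb C^4$, where the $u_l$ are the real coordinates of $u$. No vector in $W$ has all entries of modulus one. Otherwise the real quadratic form $|\sum_lh_lu_l|^2$, which has rank at most two, would equal $1$ on $D$. Its diagonal coefficients would be $1$. Evaluating at the 16 points $\frac12(\pm1,\pm1,\pm1,\pm1)$ would make its other coefficients zero, so it would have rank four.

By compactness, all vectors with entries of modulus one are at distance at least some $\rho>0$ from $W$.

Now take a base of measure $a-bE$, and take $F,t_u,\nu$ from Theorem 8(e). Put $V(\omega)=(F(\omega+t_u))_{u\in D}$, and let $\delta$ be the measure of the set where $V$ is not linear. By Parseval's identity, summing over the characters $\chi$ of $X$,
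$$\begin{aligned}24\delta&\ge\int\operatorname{dist}(V,W)^2\,d\mu=\sum_\chi|\widehat F(\chi)|^2\operatorname{dist}\big((\chi(t_u))_u,W\big)^2\\&\ge\rho^2\|F\|_2^2=\frac{\rho^2}{24}\int\|V\|^2\,d\mu\ge\frac{\rho^2(1-\delta)}4 .\end{aligned}$$
Thus $\delta\ge\delta_0:=\rho^2/(96+\rho^2)$.

Counting entries equal to $1$ gives $24\mu\{F=1\}\le1-\delta+24\nu$. Therefore
$$E\ge\int c(F)\,d\mu+\nu\ge\frac{23+\delta_0}{24}.$$
So $E_\sigma>E_I$, which means that $\chi_g(G)>\chi_F(G)$. ∎

## 7. Optimal bases and ground energies

Both remaining proofs use the following observation. Take a Wang system, and take $F,t_u,\nu$ from Theorem 8(e). Subtracting $t_0$ from every $t_u$, we may assume $t_0=0$.

Let $\varepsilon_i(\omega)$ be the sign of the triple $(F(\omega+t_{-e_i}),F(\omega),F(\omega+t_{e_i}))$, or $+1$ if it is illegal. These signs partition $X$ into sets $X_\varepsilon$, for $\varepsilon\in\{\pm1\}^d$. Lemma 10, applied to the arrays $(F(\omega+t_{le_i}+t_{l'e_{i'}}))_{l,l'\in\{-1,0,1\}}$, shows that
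$$\mu\big(X_\varepsilon\triangle(X_\varepsilon+t_{e_i})\big)=O(\nu).\tag{8}$$
Put $\alpha_\varepsilon(z)=\sum_i\varepsilon_iz_it_{e_i}$. Combining (2) and (8) gives:

> **(O)** Fix a finite box $W\subset\mathbb Z^d$. For all $\omega\in X_\varepsilon$ outside a set of measure $O(\nu)$, the tiles of $F(\omega+\alpha_\varepsilon(z))$, for $z\in W$, correctly tile $W$.

The implied constants depend only on $d$ and $W$.

**Proof of Theorem 4.** We use two known results.

- Let $Y\subseteq\{\pm1\}^{\mathbb Z}$ be a subshift defined by a computably enumerable set of forbidden words. There are a two-dimensional Wang system and a map $\varphi:T\to\{\pm1\}$ such that the images of tilings are exactly the arrays whose rows all equal one element of $Y$ [1, 7].
- The Thue–Morse subshift $Y$ is uniquely ergodic. Its correlations $\gamma(n)=\lim_{l\to\infty}l^{-1}\sum_{j=1}^ly_jy_{j+n}$ are the same for all $y\in Y$, and are the Fourier coefficients of a probability measure without atoms [14].

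The language of the Thue–Morse subshift is decidable, so the first result applies to it. Apply Theorem 8 to the resulting Wang system, with $c\equiv0$ and $\kappa=1$. A tiling exists, so $\sigma(G)=a$.

Suppose a compact abelian group $X$ contains a base of measure $a$. Then $\nu=0$. Choose $\varepsilon$ with $\mu(X_\varepsilon)>0$. By (8), the set $X_\varepsilon$ is invariant under $\alpha_\varepsilon(\mathbb Z^d)$ up to null sets. By (O), almost every point of it gives a tiling of the plane.

Put $\psi=\mathbf 1_{X_\varepsilon}\cdot\varphi(F)$ and $t=\alpha_\varepsilon(e_1)$. Averaging along rows, and then using Parseval's identity, gives
$$\mu(X_\varepsilon)\gamma(n)=\int\psi(\omega)\psi(\omega+nt)\,d\mu=\sum_\chi|\widehat\psi(\chi)|^2\chi(t)^n .$$
The right side is the sequence of Fourier coefficients of a purely atomic measure. This is a contradiction. ∎

**Proof of Theorem 5.** By repeating a large box, $e(\Phi)$ is also the infimum of the mean energies of periodic configurations.

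*Every $-\sigma(G)$ is a ground energy.* Consider the Cayley graph of $\mathbb Z^{V(G)}$ with generating set $S=\{\pm(e_u-e_v):uv\in E(G)\}$. A base $A$ gives the stationary random independent set $\{z:\omega+\sum_vz_vf(v)\in A\}$, of density $\mu(A)$. Conversely, a periodic independent set is a base in some $\mathbb Z_n^{V(G)}$.

For $\eta$ with values in $\{0,1\}$, let
$$\Phi(\eta)=-\eta(0)+\sum_{s\in S}\eta(0)\eta(s).$$
Deleting all occupied points that have an occupied neighbor leaves an independent set whose density is at least minus the mean energy. Hence $e(\Phi)=-\sigma(G)$.

*Every ground energy occurs.* Let $\Phi:\mathcal A^W\to\mathbb Z$ be a potential. Adding a constant, we may assume $\Phi\ge0$. Write $e=e(\Phi)$. Take the tiles $T=\mathcal A^W$ with cost $\Phi$. Let $H_i$ consist of the pairs that agree on their overlap when placed at $0$ and $e_i$. Theorem 8(c), applied to periodic configurations, gives $E_\sigma\le e$ for every $\kappa$.

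Take a base of measure $a-bE$, with $F,t_u,\nu$ as above, and fix $\varepsilon$. Choose $\omega$ according to $\mu$. Independently, choose a stationary random configuration $\eta_0$ of energy $e$. Define a stationary configuration $\eta$ as follows:

- if $\omega+\alpha_\varepsilon(z)\in X_\varepsilon$, let $\eta(z)$ be the symbol at $0$ in the tile of $F(\omega+\alpha_\varepsilon(z))$;
- otherwise, let $\eta(z)=\eta_0(z)$.

By (8) and (O), outside an event of probability $O(\nu)$, the pattern $\eta|_W$ is the tile of $F(\omega)$ when $\omega\in X_\varepsilon$, and is $\eta_0|_W$ otherwise. Thus
$$e\le\int_{X_\varepsilon}c(F)\,d\mu+(1-\mu(X_\varepsilon))e+O(\nu).$$
Rearranging and summing over $\varepsilon$ gives $e\le\int c(F)\,d\mu+C\nu$, where $C$ depends only on $\Phi$. For $\kappa\ge C$, Theorem 8(e) yields $E\ge e$. Hence $\sigma(G)=a-be$.

*Transcendence.* Watson and Cubitt [15], strengthening stability estimates that go back to Miękisz [13], constructed a fixed classical nearest-neighbor potential on $\mathbb Z^2$, built from integer penalties, with the following property. Every language in $\mathsf{NEEXP}$ can be decided in exponential time using an oracle that approximates its ground energy.

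An algebraic number can be approximated to $n$ bits in time polynomial in $n$, and $\mathsf{EXP}\ne\mathsf{NEEXP}$ by the time hierarchy theorem. So this ground energy is transcendental, and so is the corresponding $\chi_g(G)$. ∎
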